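\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\KP}{{\mathcal K}P}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Poset Associahedra from Linear Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devadoss, Forcey, Reisdorf and Showers showed, by a recursive process of truncations, that the tubings of a finite poset index the faces of a simple convex polytope. We give a short direct proof. The polytope is defined by one equation for each bundle and one inequality for each connected lower set, and the families of inequalities that are tight at its points are exactly the tubings. The description by truncations is recovered as a corollary.
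\end{abstract}

\maketitle

\baselineskip=17pt

%
%
\section{Background}
\subsection{}

The nestings of connected subgraphs of a graph are recorded by the faces of a polytope, the graph associahedron of Carr and Devadoss \cite{cd}. This family contains the associahedron and the permutohedron, and it extends both to building sets \cite{fs, pos} and to graphs with multiple edges \cite{cdf}. Devadoss, Forcey, Reisdorf and Showers \cite{dfrs} united these extensions in the \emph{poset associahedron} $\KP$, whose faces record nestings of lower sets in a finite poset $P$. It differs from the later polytope of Galashin \cite{gal} that often goes by the same name; see \cite{fgt} for a comparison.

The existence of $\KP$ is proved in \cite{dfrs} by induction on $P$. The inductive step has two cases, each with its own sequence of truncations, and in each case one follows through the sequence which facets meet and which do not. We know of no other proof that covers all posets.

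\subsection{}

Here we write down $\KP$ at once and read off its faces. The proof uses no truncation, no induction on $P$, and no separate treatment of disconnected posets or nontrivial bundles. It assumes only the elementary facts about faces of polyhedra \cite{zie}.

Several ingredients are borrowed. Right-hand sides growing exponentially with the size of a tube were used by Devadoss \cite{dev} for graph associahedra, and Step~1 of our proof is a variant of his formula for vertices. Coordinates for graphs with multiple edges appear in \cite{cdf}. Closest in method are the realizations of Galashin's polytopes by Sack \cite{sack}, whose exponential base depends on the size of the poset, and by Mantovani, Padrol and Pilaud \cite{mpp}, who remove unwanted nestings by slicing a nestohedron. What we add is a slice that selects the tubings of \cite{dfrs}: every bundle of nonminimal elements is given a large negative sum. This rules out the unfilled nestings, while the filled ones are reached by moving mass down the poset.

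Section~\ref{s:posets} recalls the definitions and states the theorem of \cite{dfrs}. The inequalities are given in Section~\ref{s:construct}, together with examples and the corollary on truncations. All proofs are collected in Section~\ref{s:proof}.

%
%
\section{Posets} \label{s:posets}
\subsection{}

Let $P$ be a finite nonempty poset. A subset $L$ is a \emph{lower set} if it contains everything below each of its elements, and it is \emph{connected} if it is nonempty and induces a connected subgraph of the Hasse diagram. Unions, intersections and connected components of lower sets are again lower sets. Since no edge of the Hasse diagram joins two disjoint lower sets, we have:

\begin{lem} \label{l:conn}
A connected set covered by pairwise disjoint lower sets lies in one of them.
\end{lem}

The set $\partial x = \{y \in P \mid y \prec x\}$ is the \emph{boundary} of $x$. Grouping together the elements with equal boundaries partitions $P$ into \emph{bundles}, and we write $\partial B$ for the common boundary of the elements of a bundle $B$. The minimal elements form one bundle; call the others \emph{upper} bundles. Note that $y \in \partial B$ implies $|\partial y| < |\partial B|$.

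\begin{defn}
A lower set is \emph{filled} if it meets every bundle whose boundary it contains. The connected filled lower sets are the \emph{tubes}. A family of tubes is a \emph{tubing} if
\begin{enumerate}
\item any two of its members are nested or disjoint, and
\item the union of each nonempty subfamily is filled and different from $P$.
\end{enumerate}
\end{defn}

\noindent In particular, every subfamily of a tubing is a tubing.

\begin{rem}
These are the notions of \cite{dfrs}. For connected $P$, the words ``different from $P$'' only exclude the tube $P$. For disconnected $P$, they forbid using all the components at once, as in \cite[Proposition 4]{dfrs}.
\end{rem}

\subsection{}

The result to be proved is the main theorem of \cite{dfrs}, numbered Theorem~2 there as well. All faces are understood to be nonempty.

\begin{thm} \label{t:combin}
If $P$ has $n$ elements and $b$ bundles, then the tubings of $P$, under reverse containment, form the face poset of a simple convex polytope $\KP$ of dimension $n-b$.
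\end{thm}

\noindent It is a consequence of the explicit construction in Theorem~\ref{t:const}.

\begin{exmp}
The face poset of a path has minimal elements $1,2,3$, with $p$ above $1,2$ and $q$ above $2,3$. Here $n=5$ and $b=3$. The tubes other than $P$ are
$$\{1\}, \ \ \{1,2,p\}, \ \ \{2\}, \ \ \{2,3,q\}, \ \ \{3\},$$
and two of them form a tubing exactly when they are cyclically adjacent in this list. Thus $\KP$ is a pentagon.
\end{exmp}

\begin{exmp}
The face poset of a double edge has minimal elements $1,2$, with both $p$ and $q$ above each of them. Here $n=4$ and $b=2$. A maximal tubing consists of one of $\{1\}$, $\{2\}$ and one of $\{1,2,p\}$, $\{1,2,q\}$, so $\KP$ is a quadrilateral.
\end{exmp}

%
%
\section{Constructions} \label{s:construct}
\subsection{}

For $z \in \R^P$ and $X \subseteq P$, write $z(X) = \sum_{x \in X} z_x$, thought of as the mass on $X$. Put $N = 3n$, and let $Q$ be the set of all $z \in \R^P$ satisfying
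\begin{alignat}{2}
z(P) \ &= \ N^n, \label{e:total} \\
z(B) \ &= \ -N^n & \qquad & \text{for every upper bundle $B$,} \label{e:bundle} \\
z(L) \ &\geq \ N^{|L|} & & \text{for every connected lower set $L \neq P$.} \label{e:lower}
\end{alignat}
A connected lower set $L \neq P$ is \emph{tight} at $z$ if equality holds in \eqref{e:lower}. For a family $T$ of such sets, let $F(T)$ consist of the points of $Q$ at which every member of $T$ is tight.

\begin{thm} \label{t:const}
The set $Q$ is a simple polytope of dimension $n-b$, and $T \mapsto F(T)$ is an isomorphism from the tubings of $P$, under reverse containment, to the face poset of $Q$.
\end{thm}

\noindent The facets therefore correspond to the tubes other than $P$. The inequalities for unfilled sets are redundant, but keeping them shortens the proof.

\begin{exmp}
For the path above, $N=15$. The equations give $z_p = z_q = -N^5$ and $z_1+z_2+z_3 = 3N^5$. The inequalities $z_1, z_2, z_3 \geq N$ define a triangle. The other two read $z_1, z_3 \leq 2N^5 - N^3$, and they cut off two of its corners.
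\end{exmp}

\begin{exmp}
For the double edge, $N = 12$, and $Q$ is the product of the two segments
$$\{z_1+z_2 = 2N^4, \ \ z_1,z_2 \geq N\} \quad \text{and} \quad \{z_p+z_q = -N^4, \ \ z_p,z_q \geq N^3 - 2N^4\}.$$
\end{exmp}

\subsection{}

Once $\KP$ is known to be a polytope, the recursive construction of \cite[Theorem 5]{dfrs} can be deduced as well. As in that paper, we take $P$ to be connected for this purpose. Let $\Delta_k$ denote the $k$-simplex.

\begin{cor} \label{c:trunc}
Let $P$ be connected with $n \geq 2$, let $x$ be the top of a longest chain, and let $B$ be the bundle of $x$. Up to combinatorial equivalence, $\KP$ arises by successive truncations of faces from
\begin{enumerate}
\item $\K P'$, where $P' = P - x$, if $B = \{x\}$;
\item $\K P' \times \Delta_{|B|-1}$, where $P' = P - (B - x)$, if $B \neq \{x\}$.
\end{enumerate}
\end{cor}

%
%
\section{Proofs} \label{s:proof}
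\subsection{}

This subsection contains the whole proof of Theorem~\ref{t:const}, and so of Theorem~\ref{t:combin}. The choice $N = 3n$ is made so that
\begin{equation} \label{e:est}
\text{a sum of at most $n$ powers $N^j$, each with $j<k$, is at most $N^k/3$.}
\end{equation}

\begin{prop} \label{p:tight}
A family $T$ is the family of all tight sets at some point of $Q$ if and only if $T$ is a tubing.
\end{prop}

\begin{proof}
\emph{Forward direction:} \ \
Let $z \in Q$. By \eqref{e:total}, or by summing \eqref{e:lower} over components,
\begin{equation} \label{e:pos}
z(L) \geq 0 \quad \text{for every lower set $L$.}
\end{equation}
If two tight sets $s$ and $t$ met without being nested, then $s \cup t$ would be a connected lower set larger than both, and
$$N^{|s|} + N^{|t|} \ = \ z(s \cup t) + z(s \cap t) \ \geq \ N^{|s \cup t|},$$
contrary to \eqref{e:est}. So tight sets are nested or disjoint.

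Let $U$ be the union of a nonempty family of tight sets. The maximal members of the family partition $U$, so $z(U) < N^n$ by \eqref{e:est}, and hence $U \neq P$. Suppose $U$ contains $\partial B$ but misses the bundle $B$. Since $U$ contains a minimal element, $B$ is an upper bundle. Then $U \cup B$ is a lower set of mass $z(U) - N^n < 0$, contrary to \eqref{e:pos}. Thus $U$ is filled. In particular each tight set is a tube, and the tight sets form a tubing.

\medskip
\emph{Backward direction:} \ \
Let $T$ be a tubing and put $T^+ = T \cup \{P\}$. The \emph{core} of $t \in T^+$ is what remains of $t$ after deleting all members of $T$ properly contained in it. The cores partition $P$, and each member of $T^+$ is a union of cores. For nonempty $X \subseteq P$, let $\overline X$ be the smallest member of $T^+$ containing $X$. We need two observations.

\begin{enumerate}
\item[(a)] \emph{A connected lower set $L$ meets the core of $\overline L$.} Otherwise $L$ is covered by the maximal members of $T$ properly contained in $\overline L$. It then lies in one of them by Lemma~\ref{l:conn}, contradicting the choice of $\overline L$.

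\item[(b)] \emph{For an upper bundle $B$, some core meets both $B$ and $\partial B$.} Let $t = \overline{\partial B}$, and let $U$ be the union of the members of $T$ properly contained in $t$. None of these contains $\partial B$, so $U$ misses $B$. As $U$ is empty or filled, it does not contain $\partial B$. But $t$ contains $\partial B$ and, being filled, meets $B$. So the core $t - U$ meets both sets.
\end{enumerate}
The cores are nonempty: by (a) for members of $T$, and for $P$ because $T$ does not cover $P$. We build the required point in two steps.

\emph{Step 1.} Spread the mass $N^{|t|} - \sum_s N^{|s|}$ evenly over the core of each $t \in T^+$, where $s$ runs over the maximal members of $T$ properly contained in $t$. By \eqref{e:est}, each element of this core receives at least $2N^{|t|}/(3n) = 2N^{|t|-1}$. The resulting point $z$ has positive coordinates, and
\begin{equation} \label{e:exact}
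z(t) = N^{|t|} \ \text{ for } t \in T^+, \qquad z(L) > N^{|L|} \ \text{ for connected lower sets } L \notin T^+.
\end{equation}
Indeed, the sum giving $z(t)$ telescopes, and the inequality follows from (a) because $|\overline L| > |L|$.

\emph{Step 2.} It remains to achieve \eqref{e:bundle} while keeping \eqref{e:exact}. Treat the upper bundles one at a time, in weakly decreasing order of $|\partial B|$. At the turn of $B$, use (b) to choose $x \in B$ and $y \in \partial B$ in the same core, and move the mass $z(B) + N^n$ from $x$ to $y$. This makes $z(B) = -N^n$. It disturbs no bundle already treated, since $|\partial y| < |\partial B|$. The mass moved is positive, since before its turn $B$ could only gain. A lower set containing $x$ also contains $y$, so no lower set loses mass. A member of $T^+$ contains both of $x,y$ or neither, so its mass is unchanged. Hence \eqref{e:exact} persists, and we end at a point of $Q$ whose tight sets are exactly the members of $T$.
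\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:const}]
Equations \eqref{e:total} and \eqref{e:bundle} amount to fixing the mass of each bundle, so they define an affine space of dimension $n-b$. Proposition~\ref{p:tight}, applied to the empty tubing, gives a point of this space where every inequality is strict. Thus $\dim Q = n-b$.

For $x$ in a bundle $B$, we have $z_x \geq -z(\partial B)$ on $Q$ by \eqref{e:pos}. If the coordinates in $\partial B$ are bounded on $Q$, then those in $B$ are bounded below, and also above since their sum is fixed. Taking the bundles in increasing order of $|\partial B|$ shows that $Q$ is bounded.

The faces of $Q$ are the nonempty sets $F(T)$. If $F(T)$ is nonempty, then $T$ is a subfamily of a tubing by Proposition~\ref{p:tight}, and so is a tubing. Conversely, for a tubing $T$ the proposition gives a point of $F(T)$ with no other tight sets. Hence $F(T)$ is nonempty, and $F(T) \subseteq F(T')$ if and only if $T \supseteq T'$. This is the claimed isomorphism. Finally, the faces containing a vertex $F(T)$ correspond to all the subfamilies of $T$, so they form a Boolean lattice and $Q$ is simple.
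\end{proof}

\subsection{}

We end with the corollary, which played no part above. The sets $X_k$ below are adapted from the intermediate labelings of \cite[Section 5]{dfrs}. Because of Theorem~\ref{t:combin}, it is no longer necessary to show that truncation separates incompatible tubes.

Identify each face of a simple polytope with the set of facets containing it. We use the standard description of truncation, the dual of stellar subdivision \cite{bp}. Truncating a proper face $S$ yields a simple polytope with a new facet $f$. A set $X$ is a face of the new polytope exactly when $S \not\subseteq X$ and replacing $f$ in $X$, if present, by the elements of $S$ gives a face of the old one. For $|S|=1$ this just renames a facet.

\begin{proof}[Proof of Corollary~\ref{c:trunc}]
Here $B$ is an upper bundle of maximal elements, so passing to $P'$ changes no boundaries. By Theorem~\ref{t:combin}, the proposed starting polytope $R_0$ is simple of dimension $d = n-b$. Label the facets of $\Delta_{|B|-1}$ by the elements of $B$. A face of $R_0$ is then a tubing of $P'$, joined in case (2) by a proper subset of $B$.

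List the tubes of $P$ other than $P$ as $u_1, \ldots, u_m$, by decreasing size in case (1) and by increasing size in case (2). We attach to each of them a nonempty set $S(u)$ of facets of $R_0$, put $S(T) = \bigcup_{t \in T} S(t)$, and check for every tubing $T$ that
\begin{enumerate}
\item[(i)] $S(T)$ is a face of $R_0$, and
\item[(ii)] if $S(u) \subseteq S(T)$, then $T$ contains $u$ or a tube listed before $u$.
\end{enumerate}

\emph{Case (1).} Let $S(t)$ be the set of components of $t - x$. The members of $S(T)$ are connected lower sets of $P'$, any two nested or disjoint. Suppose that members $s_i \in S(t_i)$, with $t_i \in T$, cover $\partial C$ for an upper bundle $C$ of $P'$; we may assume each $s_i$ meets $\partial C$. As $\bigcup t_i$ is filled, some $t_j$ contains an element $y \in C$. The connected set $\partial C \cup \{y\}$ lies in $t_j - x$ and meets $s_j$, so $y \in s_j$. Thus all nonempty unions from $S(T)$ are filled. None is $P'$, for otherwise $\bigcup T$ would contain $\partial x$, hence $x$, and would equal $P$. This proves (i). If $S(u) \subseteq S(T)$, then $\bigcup T$ contains $u - x$ and, being filled, contains $u$. By Lemma~\ref{l:conn}, $u$ lies in a member of $T$, which proves (ii).

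\emph{Case (2).} Let $t'$ be the image of $t$ under the map $P \to P'$ collapsing $B$ to $x$. If $t$ misses $B$, let $S(t) = \{t'\}$. Otherwise let $S(t) = \{t'\} \cup (B - t)$, omitting $t'$ if $t' = P'$. The collapse preserves lower sets, unions, connectedness and being filled. The tubes of $T$ that meet $B$ all contain $\partial B$, so they form a chain. Hence disjoint tubes have disjoint images, and $S(T)$ omits some element of $B$. The images other than $P'$ cannot cover the connected poset $P'$, by Lemma~\ref{l:conn}. This proves (i). Now let $S(u) \subseteq S(T)$. If $u$ misses $B$, then $u \in T$. If not, the elements of $S(u)$ come from tubes in the chain; let $t$ be the smallest tube of that chain. Then $t' \subseteq u'$ and $B - u \subseteq B - t$, so $t \subseteq u$, which proves (ii).

In both cases, let $R_k$ be obtained from $R_{k-1}$ by truncating $S(u_k)$, with new facet $f_k$. We claim that $R_k$ is defined, and that for every tubing $T$ it has the face
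$$X_k(T) \ = \ \{f_i \mid u_i \in T, \ i \leq k\} \ \cup \ S(\{u_i \in T \mid i > k\}).$$
For $k=0$ this is (i). Assume it for $k-1$. Taking $T = \{u_k\}$ shows that $S(u_k)$ is a face of $R_{k-1}$, so $R_k$ is defined. For any $T$, applying (ii) to $\{u_i \in T \mid i>k\}$ gives $S(u_k) \not\subseteq X_k(T)$. Replacing $f_k$, if present, by the elements of $S(u_k)$ turns $X_k(T)$ into $X_{k-1}(T)$. The claim follows.

So $T \mapsto \{f_i \mid u_i \in T\}$ embeds the faces of $\KP$ among those of $R_m$. Both polytopes are simple of dimension $d$, so a vertex and its $d$ neighbors are sent to a vertex and all of its neighbors. Since the graph of $R_m$ is connected, every vertex lies in the image, and therefore so does every face.
\end{proof}

%
%
\end{document}
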